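\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ve}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Finite time blow-up for nonlinear Schr\"odinger equations with white noise dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent It is shown that white noise dispersion does not always prevent blow-up in the nonlinear Schr\"odinger equation. For the cubic equation in dimension $d\ge8$ and the quintic equation in dimension $d\ge6$, the solution starting from any smooth nonzero radial datum, however small, blows up in finite time with positive probability. For all nonlinearities $\pm|X|^{2\sigma}X$ with $\frac4{d-3}<\sigma<\frac52$, $d\ge5$, the lifetime of radial solutions tends to zero in probability as the amplitude of the datum grows. This establishes, in these cases, the blow-up predicted by Belaouar, de Bouard and Debussche for $\sigma>\frac4d$. The proof combines the reduction to a random equation with an estimate for concave moments of the mass density.
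\end{abstract}

\section{Introduction}

Consider the nonlinear Schr\"odinger equation with white noise dispersion
\begin{equation}\label{e1.1}
\begin{array}{ll}
dX=i\Delta X\circ d\beta+i\mu f(X)\,dt&\mbox{on }(0,\infty)\times\R^d,\\[1mm]
X(0)=x,
\end{array}
\end{equation}
where $f(z)=|z|^{2\sigma}z$, $\sigma>0$ and $\mu=\pm1$. The process $\beta$ is a real Brownian motion on a stochastic basis $(\Omega,\cF,(\cF_t)_{t\ge0},\PP)$ satisfying the usual conditions, and $\circ$ is the Stratonovich product. The It\^o form of \eqref{e1.1} is
\begin{equation}\label{e1.2}
dX=i\Delta X\,d\beta-\tfrac12\Delta^2X\,dt+i\mu f(X)\,dt.
\end{equation}

In their work on the stochastic vorticity equation, Barbu and R\"ockner \cite{BR} factor out a noise given by Fourier multipliers through its operator valued exponential, and then solve the remaining equation path by path. For \eqref{e1.1}, the corresponding substitution is
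\begin{equation}\label{e1.3}
X(t)=\Gamma(t)y(t),\qquad \Gamma(t)=e^{i\beta(t)\Delta},
\end{equation}
where $\Gamma$ is the unitary propagator already used in \cite{Marty}, \cite{dBD10}. It leads to the random equation
\begin{equation}\label{e1.4}
\frac{dy}{dt}(t)=i\mu\,\Gamma^{-1}(t)f(\Gamma(t)y(t)),\qquad y(0)=x.
\end{equation}
The mass $M=\int|X(t,\xi)|^2d\xi$ is conserved, but the energy is not. Equation \eqref{e1.1} is invariant under the scaling
\begin{equation}\label{e1.5}
X^r(t,\xi)=r^{\frac2\sigma}X(r^4t,r\xi),\qquad \beta^r(t)=r^{-2}\beta(r^4t),\qquad r>0,
\end{equation}
which multiplies the mass by $r^{-\nu}$, where
$$\nu=d-\frac4\sigma.$$

Our purpose is to show that solutions to \eqref{e1.1} can blow up in finite time. Global existence was proved by A.~de Bouard and A.~Debussche \cite{dBD10} for $\sigma<\frac2d$, and by A.~Debussche and Y.~Tsutsumi \cite{DT} for $d=1$, $\sigma=2$, where the deterministic focusing equation has singular solutions. Pathwise theories, and limits to the regularizing effect at the level of Strichartz estimates and of the flow map, are discussed in \cite{CG}, \cite{DR}, \cite{Robert}, \cite{Stewart}. On the basis of \eqref{e1.5} and of one-dimensional simulations, R.~Belaouar, A.~de Bouard and A.~Debussche \cite{BdBD} conjectured that the critical power for blow-up is $\sigma=\frac4d$. As far as we know, blow-up had not been proved for \eqref{e1.1} for any $d$ and $\sigma$. The virial argument of R.~Glassey \cite{Glassey} and its stochastic version for noisy potentials \cite{dBD05} need control of the energy and a fixed sign of the dispersion, and neither is available here. The singular solutions of the deterministic defocusing equation found in \cite{MRRS} are also built for a constant dispersion.

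We write $L^p$ and $H^s$ for the complex Lebesgue and Sobolev spaces on $\R^d$, $|\cdot|_p$ for the norm of $L^p$, $B_r=\{|\xi|<r\}$ and $\langle a,b\rangle=\int ab\,d\xi$. A radial function is identified with its profile on $(0,\infty)$, and a prime denotes the derivative of the profile.

By a \emph{solution with lifetime $\tau^*$} we mean an adapted process $X=\Gamma y$ on $[0,\tau^*)$, with continuous paths in $H^2\cap L^\infty$, such that \eqref{e1.4} holds in $L^2$ and $\tau^*$ is the increasing limit of admissible stopping times $\tau_n$. A bounded stopping time $\tau<\tau^*$ is called \emph{admissible} if, on $\{\tau>0\}$, the $H^2\cap L^\infty$ norm of $X$ on $[0,\tau]$ is bounded by a deterministic constant. The solution is \emph{global} if $\tau^*=\infty$ a.s. By It\^o's formula, a solution satisfies \eqref{e1.2} in $H^{-2}$. By Gronwall's lemma in $L^2$, solutions are unique, so radial data give radial solutions.

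Let $k=[\frac d2]+1$ and suppose that
\begin{equation}\label{e1.6}
\sigma\in\mathbb N\quad\mbox{or}\quad 2\sigma>k.
\end{equation}
Then $f$ is of class $C^{k+1}$. Hence it is Lipschitz on bounded subsets of $H^k$, and $\|f(v)\|_{H^k}\le C|v|_\infty^{2\sigma}\|v\|_{H^k}$ by the Moser estimates (see \cite{Taylor}, Chapter~13). Since $\Gamma(t)$ is unitary on $H^k$, \eqref{e1.4} is an ordinary differential equation in $H^k$ for every continuous path $\beta$. For $d\ge5$ and $x\in H^k$, it therefore defines a maximal solution $X\in C([0,\tau^*);H^k)$, and
\begin{equation}\label{e1.7}
\int_0^{\tau^*}|X(t)|_\infty^{2\sigma}dt=\infty\quad\mbox{on }\{\tau^*<\infty\}.
\end{equation}

Throughout the paper, we assume that
\begin{equation}\label{e1.8}
d\ge5,\qquad \frac4{d-3}<\sigma<\frac52.
\end{equation}
The lower bound means that $\nu>3$. We may therefore fix $\kappa$ and $\gamma$ with
\begin{equation}\label{e1.9}
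0<\kappa<1,\qquad 3<\gamma<4-\kappa<\nu.
\end{equation}
Our main result is the following.

\begin{theorem}\label{t1.1}
Assume \eqref{e1.6} and \eqref{e1.8}. Then, for every radial $x\in H^k$, $x\ne0$, the maximal solution to \eqref{e1.1} satisfies
$$\PP\Big(\tau^*<\infty\ \mbox{ and }\ \limsup_{t\uparrow\tau^*}|X(t)|_\infty=\infty\Big)>0.$$
This applies, in particular, if $\sigma=1$ and $d\ge8$, if $\sigma=2$ and $d\ge6$, and if $2<\sigma<\frac52$ and $d=5$.
\end{theorem}

For large data there is a quantitative statement, which does not need \eqref{e1.6}.

\begin{theorem}\label{t1.2}
Assume \eqref{e1.8}. There is a constant $C$, and for each $\ve\in(0,1)$ a constant $C_\ve$, with the following property. Let $X$ be a solution with lifetime $\tau^*$ and deterministic radial datum $x$, and let $R>0$ satisfy $|x|_2^2\ge C_\ve R^\nu$. Then, for all $T>0$,
\begin{equation}\label{e1.10}
\PP(\tau^*>T)\le C\Big(1+\frac{\ve R^4}T\Big)\int_{\R^d}\min\Big\{\frac{|\xi|}R,1\Big\}^\kappa\,\frac{|x(\xi)|^2}{|x|_2^2}\,d\xi.
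\end{equation}
In particular, for a fixed radial $x\neq0$, the lifetime of any solution starting from $Ax$ tends to zero in probability as $A\to\infty$.
\end{theorem}

\begin{remark}\label{r1.3}
The lower bound in \eqref{e1.8} is asymptotic to the conjectured value $\frac4d$ as $d\to\infty$, but we do not prove the full conjecture. Nothing is claimed for $d\le4$, for $\sigma\le\frac4{d-3}$ or for $\sigma\ge\frac52$. If \eqref{e1.6} fails, we do not assert local existence, and Theorem \ref{t1.2} is then a nonexistence result for global solutions in $H^2\cap L^\infty$.
\end{remark}

The proofs rest on two opposite inequalities. The nonlinearity does not appear in the It\^o formula for $\int|\xi|^\kappa|X|^2d\xi$. For radial $X$, the concavity of $r^\kappa$ turns this formula into a reversed Hardy inequality, valid on average in $(t,\omega)$. On the other hand, where $|X|$ is large and not constant, the nonlinearity quickly produces large phase gradients. On average, this gives Hardy's inequality with an arbitrarily small constant, up to the contribution of amplitudes $|X|\le C|\xi|^{-2/\sigma}$. That contribution is integrable at the origin because $\nu+\kappa>4$. Together, the two inequalities limit the concentration of a global solution. Equation \eqref{e1.4} then shows that this limit is exceeded with positive probability. The plan of combining a blow-up criterion with a support argument is taken from \cite{dBD05}.

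\section{Proof of Theorem \ref{t1.1}}

In Lemmas \ref{l2.1}--\ref{l2.5} we assume only \eqref{e1.8}, and $X$ is a radial solution. Its initial value may be $\cF_0$-measurable, provided the mass $M>0$ is deterministic. We set
$$\rho=|X|^2,\qquad M_r(t)=\int_{B_r}\rho(t,\xi)\,d\xi.$$
Constants $C,c>0$ depend only on $d,\sigma,\kappa,\gamma$, and $C_\ve$ may also depend on $\ve$. None of them depends on $X$ or $M$.

For $R>0$ and admissible $\tau$, let
$$\cA_R=\E\int_0^\tau\!\!\int_{B_{5R}}|\xi|^{\kappa-4}\rho\,d\xi\,dt,\qquad
\cK_R=\E\int_0^\tau\!\!\int_{B_{4R}}|\xi|^{\kappa-2}|\nabla X|^2d\xi\,dt.$$
Both are finite by the Hardy and Rellich inequalities, which give, for $d\ge5$,
\begin{equation}\label{e2.1}
\int\big(|\xi|^{-2}|\nabla v|^2+|\xi|^{-4}|v|^2\big)d\xi\le C\|v\|_{H^2}^2.
\end{equation}
Fix a smooth nonincreasing function $\theta$, equal to $1$ on $[0,4]$ and to $0$ on $[5,\infty)$, and put
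\begin{equation}\label{e2.2}
a_R(\xi)=\int_0^{|\xi|}\kappa r^{\kappa-1}\theta(r/R)\,dr.
\end{equation}
The profile of $a_R$ is concave and nondecreasing. We have $a_R=|\xi|^\kappa$ on $B_{4R}$, and $a_R$ is constant outside $B_{5R}$. Moreover,
\begin{equation}\label{e2.3}
a_R\le5\min\{|\xi|,R\}^\kappa,\qquad |D^ja_R|\le C|\xi|^{\kappa-j}\mathbf 1_{B_{5R}},\quad 1\le j\le4.
\end{equation}

The first lemma is the It\^o form of the classical virial--Morawetz identity (see \cite{Glassey}, \cite{LS}).

\begin{lemma}\label{l2.1}
If $a\in C_b^\infty(\R^d)$ is real and radial, then
\begin{equation}\label{e2.4}
d\langle a,\rho\rangle=2\im\Big(\int\overline X\,\nabla a\cdot\nabla X\,d\xi\Big)d\beta
+\Big(2\langle a'',|\nabla X|^2\rangle-\tfrac12\langle\Delta^2a,\rho\rangle\Big)dt.
\end{equation}
For all $R>0$ and admissible $\tau$,
\begin{equation}\label{e2.5}
\E\langle a_R,\rho(\tau)\rangle+2\kappa(1-\kappa)\cK_R\le\E\langle a_R,\rho(0)\rangle+C\cA_R.
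\end{equation}
\end{lemma}

\begin{proof}
Let $v(s)=e^{is\Delta}v_0$ with $v_0\in H^2$ radial. Integration by parts gives
\begin{equation}\label{e2.6}
\begin{aligned}
\frac d{ds}\langle a,|v|^2\rangle&=2\im\int\overline v\,\nabla a\cdot\nabla v\,d\xi,\\
\frac{d^2}{ds^2}\langle a,|v|^2\rangle&=4\langle a'',|\nabla v|^2\rangle-\langle\Delta^2a,|v|^2\rangle.
\end{aligned}
\end{equation}
Here we used that $D^2a(\nabla v,\nabla\overline v)=a''|\nabla v|^2$ for radial $v$.

Convolve \eqref{e1.2} with a radial mollifier $\phi_\delta$, and apply It\^o's formula in $L^2$ to $\langle a,|\phi_\delta*X|^2\rangle$. The linear terms contribute the first expression in \eqref{e2.6} times $d\beta$ and half of the second times $dt$, both evaluated at $\phi_\delta*X$. As $\delta\to0$, the nonlinear term tends to $2\re\int i\mu\,a\overline Xf(X)\,d\xi=0$. This proves \eqref{e2.4}.

Now apply \eqref{e2.4} to the weight obtained from \eqref{e2.2} by replacing $|\xi|$ with $(\delta^2+|\xi|^2)^{1/2}$, and take expectations at time $\tau$. The derivatives of these weights satisfy \eqref{e2.3} uniformly in $\delta$. By \eqref{e2.1} and dominated convergence, we may let $\delta\to0$. Since $a_R''\le-\kappa(1-\kappa)|\xi|^{\kappa-2}\mathbf 1_{B_{4R}}$, we obtain \eqref{e2.5}.
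\end{proof}

The next lemma is deterministic and one-dimensional. Let $J=(\frac12,3)$, with Lebesgue measure. For $0<\eta<\frac12$, let $v_\eta=\psi_\eta*v$, where $\psi_\eta$ is a standard mollifier on $\R$ supported in $(-\eta,\eta)$. For $\eta=0$, we set $v_\eta=v$. Given $h\in(0,\frac12)$ and a real function $F\in C_0^\infty(\mathbb C^2)$, with real differential $DF$, put
$$\cD_\eta(v)=\frac1h\int_1^2DF\big(v_\eta(r),v_\eta(r+h)\big)\big[i\mu f(v)_\eta(r),\,i\mu f(v)_\eta(r+h)\big]\,dr.$$

\begin{lemma}\label{l2.2}
For each $\ve>0$, there are $h,\eta\in(0,\frac12)$ and $F$ as above, vanishing near $\{0\}\times\mathbb C$, such that
\begin{equation}\label{e2.7}
|v(1)|^2-|v(2)|^2\le\ve\big(1+\|v\|_{H^1(J)}^2\big)+\cD_\eta(v)
\end{equation}
for all $v\in H^1(J)$ with $\|v\|_{L^2(J)}\le1$.
\end{lemma}

\begin{proof}
Write $\|v\|=\|v\|_{H^1(J)}$. We have $\sup_J|v|\le C\|v\|$ and, since $\|v\|_{L^2(J)}\le1$, also $\sup_J|v|^2\le C\|v\|$.

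For $h\in(0,\frac12)$, consider the compact set
$$S=\{(p,q)\in[h^2,h^{-2}]^2;\ |p-q|\ge h^2\}.$$
Choose a smooth $g$ with $0\le g\le1$ and $g=1$ on $S$, compactly supported in $\{(p,q)\in(0,\infty)^2;\ p\ne q\}$. Define
$$F(z,w)=\frac{2\mu\,g(|z|,|w|)\,\im(z\overline w)}{|z|^{2\sigma}-|w|^{2\sigma}},\qquad
\cL F(z,w)=DF(z,w)[i\mu f(z),i\mu f(w)].$$
The flow $\dot z=i\mu f(z)$, $\dot w=i\mu f(w)$ preserves $|z|$ and $|w|$, and it rotates $z\overline w$ with angular velocity $\mu(|z|^{2\sigma}-|w|^{2\sigma})$. Hence $\cL F=2g\re(z\overline w)$, and so
\begin{equation}\label{e2.8}
|z-w|^2+\cL F(z,w)\ge g(|z|,|w|)\,(|z|^2+|w|^2)\ge0.
\end{equation}
We claim that, for all $z,w\in\mathbb C$,
\begin{equation}\label{e2.9}
|z|^2-|w|^2\le2|z-w|^2+\cL F(z,w)+2h^2(1+|z|^3+|w|^3).
\end{equation}
Let $(p,q)=(|z|,|w|)$. If $(p,q)\in S$, the claim follows from \eqref{e2.8}. Otherwise, write
$$|p^2-q^2|=|p-q|^2+2|p-q|\min\{p,q\}.$$
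The last term is at most $2h^2\max\{p,q\}$ if $|p-q|<h^2$ or $\min\{p,q\}<h^2$. It is at most $2h^2\max\{p,q\}^3$ if $\max\{p,q\}>h^{-2}$. Since $|p-q|\le|z-w|$, \eqref{e2.8} again gives \eqref{e2.9}.

Take $z=v(r)$, $w=v(r+h)$ in \eqref{e2.9}, integrate over $(1,2)$ and divide by $h$. The left-hand side becomes
$$\frac1h\int_1^{1+h}|v|^2dr-\frac1h\int_2^{2+h}|v|^2dr,$$
which differs from $|v(1)|^2-|v(2)|^2$ by at most $Ch^{1/2}\|v\|^2$. Also,
$$\int_1^2|v(r+h)-v(r)|^2dr\le h^2\|v\|^2,\qquad\int_J|v|^3dr\le C\|v\|.$$
It follows that
\begin{equation}\label{e2.10}
|v(1)|^2-|v(2)|^2\le Ch^{1/2}(1+\|v\|^2)+\cD_0(v).
\end{equation}
Fix $h$ with $Ch^{1/2}\le\frac\ve2$. This also fixes $F$.

Uniformly in $\eta\in[0,\frac12)$, we have
$$|\cD_\eta(v)|\le C_\ve\int_J|v|^{2\sigma+1}dr\le C_\ve(1+\|v\|)^{\max\{\sigma-\frac12,\,0\}}.$$
The exponent is less than $2$, because $\sigma<\frac52$. Hence there is $K$, independent of $\eta$, such that
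\begin{equation}\label{e2.11}
|\cD_\eta(v)-\cD_0(v)|\le\frac\ve2\,(1+\|v\|^2)
\end{equation}
whenever $\|v\|\ge K$. For $\|v\|\le K$, the functions $v$ and $f(v)$ are uniformly bounded and equicontinuous, so $\cD_\eta(v)\to\cD_0(v)$ uniformly as $\eta\to0$. Thus, for small $\eta>0$, \eqref{e2.11} holds for all $v$ under consideration. Together with \eqref{e2.10}, it gives \eqref{e2.7}.
\end{proof}

We now use $F$ as a corrector, in the manner of the perturbed test function method \cite{Kushner}. Let $O_r=\{\frac r4<|\xi|<4r\}$.

\begin{lemma}\label{l2.3}
For all $\ve>0$, $r>0$ and admissible $\tau$,
\begin{equation}\label{e2.12}
\begin{aligned}
\E\int_0^\tau\big(\rho(t,r)-\rho(t,2r)\big)dt
\le{}&\ve r^{-d}\,\E\int_0^\tau\!\!\int_{O_r}(\rho+r^2|\nabla X|^2)\,d\xi\,dt\\
&+\ve r^{4-d}\,\E\int_{O_r}\big(\rho(0)+\rho(\tau)\big)d\xi+C_\ve r^{-\frac4\sigma}\,\E\tau.
\end{aligned}
\end{equation}
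\end{lemma}

\begin{proof}
By \eqref{e1.5}, it suffices to treat $r=1$. Let $\omega_d$ be the area of the unit sphere. Fix a real radial $\chi\in C_0^\infty(O_1)$ such that $\omega_ds^{d-1}\chi(s)^2\ge1$ for $s\in J$. With $L\ge1$ to be chosen, set
$$m=\langle\chi^2,\rho\rangle,\qquad N=L+m,\qquad e=\int_{O_1}(\rho+|\nabla X|^2)\,d\xi.$$
The profile of $X$ satisfies $\|X\|_{L^2(J)}^2\le m\le Ce$ and $\|X\|_{H^1(J)}^2\le Ce$. Lemma \ref{l2.2}, applied to $v=N^{-1/2}X$, therefore yields
\begin{equation}\label{e2.13}
\rho(t,1)-\rho(t,2)\le\ve(L+Ce)+N\cD_\eta(v).
\end{equation}
In the rest of the proof, $C'$ denotes constants which may depend on $h,\eta,F$, but not on $L$.

By \eqref{e2.4} and the Cauchy--Schwarz inequality,
$$dN=b_1\,d\beta+b_2\,dt,\qquad b_1^2\le CNe,\quad|b_2|\le Ce.$$
For $s\in[1,\frac52]$, let $Y(t,s)=X(t)_\eta(s)=\langle X(t),\varphi_s\rangle$, where
$$\varphi_s(\xi)=\frac{\psi_\eta(s-|\xi|)}{\omega_d|\xi|^{d-1}}$$
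is smooth and compactly supported in $\{|\xi|\in J\}$. Testing \eqref{e1.2} with $\varphi_s$, we get
$$dY=c_1\,d\beta+c_2\,dt+i\mu f(X)_\eta\,dt,\qquad|c_1|+|c_2|\le C'N^{1/2}.$$

Put $G(N,z,w)=N^{1-\sigma}F(N^{-1/2}z,N^{-1/2}w)$. Since $F$ has compact support,
$$|\partial_N^jD_{z,w}^lG|\le C'N^{1-\sigma-j-\frac l2},\qquad j+l\le2.$$
Since $|F(z,w)|\le C'|z|^2$, the process
$$\Phi(t)=\frac1h\int_1^2G\big(N(t),Y(t,s),Y(t,s+h)\big)ds$$
satisfies $|\Phi|\le C'L^{-\sigma}m$.

We apply the finite-dimensional It\^o formula for each $s$, take expectations and integrate in $s$. The stochastic integrals have bounded integrands up to time $\tau$. Because $f(X)=N^{\sigma+\frac12}f(v)$, the terms containing $f$ add up to $N\cD_\eta(v)$. The other drift terms are bounded by
\begin{multline*}
C'\Big(N^{-\sigma}|b_2|+N^{-1-\sigma}b_1^2+N^{-\frac12-\sigma}|b_1|N^{\frac12}+N^{\frac12-\sigma}N^{\frac12}+N^{-\sigma}N\Big)\\
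\le C'L^{-\sigma}(L+e).
\end{multline*}
Consequently,
$$\E\int_0^\tau N\cD_\eta(v)\,dt\le C'L^{-\sigma}\,\E\Big(m(0)+m(\tau)+\int_0^\tau(L+e)\,dt\Big).$$
Choose $L$ with $C'L^{-\sigma}\le\ve$ and insert this bound in \eqref{e2.13}. After replacing $\ve$ by a fixed small multiple of it, we obtain \eqref{e2.12}.
\end{proof}

Lemmas \ref{l2.1} and \ref{l2.3} combine into the following estimate, which contains no derivative of $X$.

\begin{lemma}\label{l2.4}
For all $\ve>0$, $R>0$ and admissible $\tau$,
\begin{equation}\label{e2.14}
\cA_R\le\ve\,\cB_R+4R^{\kappa-4}\,\E\int_0^\tau M_{5R}(t)\,dt+C_\ve R^{\nu+\kappa-4}\,\E\tau,
\end{equation}
where
$$\cB_R=\min\Big\{\E\langle a_R,\rho(0)\rangle,\ R^\kappa\,\E\big(M_{5R}(0)+M_{5R}(\tau)\big)\Big\}.$$
\end{lemma}

\begin{proof}
Multiply \eqref{e2.12} by $\omega_dr^{d+\kappa-5}$ and integrate over $0<r<R$. On the left, at each time, we find
$$\int_{B_R}|\xi|^{\kappa-4}\rho\,d\xi-2^{4-d-\kappa}\int_{B_{2R}}|\xi|^{\kappa-4}\rho\,d\xi
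\ge\frac12\int_{B_{5R}}|\xi|^{\kappa-4}\rho\,d\xi-R^{\kappa-4}M_{5R}.$$
On the right, we use Fubini's theorem and the fact that $r$ is comparable to $|\xi|$ on $O_r$. The last term gives $\int_0^Rr^{\nu+\kappa-5}dr$, which converges by \eqref{e1.9}. Hence
\begin{equation}\label{e2.15}
\cA_R\le C\ve(\cA_R+\cK_R+Z)+2R^{\kappa-4}\,\E\int_0^\tau M_{5R}\,dt+C_\ve R^{\nu+\kappa-4}\,\E\tau,
\end{equation}
where $Z=\E\int_{B_{4R}}|\xi|^\kappa(\rho(0)+\rho(\tau))\,d\xi$.

Since $a_R=|\xi|^\kappa$ on $B_{4R}$, \eqref{e2.5} gives
$$\cK_R+Z\le C\big(\E\langle a_R,\rho(0)\rangle+\cA_R\big).$$
Next, let $\tilde a_R=\sup a_R-a_R$, so that $0\le\tilde a_R\le5R^\kappa\mathbf 1_{B_{5R}}$. By conservation of mass, \eqref{e2.5} is equivalent to
\begin{equation}\label{e2.16}
\E\langle\tilde a_R,\rho(0)\rangle+2\kappa(1-\kappa)\cK_R\le\E\langle\tilde a_R,\rho(\tau)\rangle+C\cA_R.
\end{equation}
This gives $\cK_R+Z\le CR^\kappa\E(M_{5R}(0)+M_{5R}(\tau))+C\cA_R$. Therefore $\cK_R+Z\le C(\cB_R+\cA_R)$. For small $\ve$, the terms containing $\cA_R$ on the right of \eqref{e2.15} are at most $\frac12\cA_R$. Absorbing them and renaming $\ve$, we obtain \eqref{e2.14}.
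\end{proof}

We next derive a universal bound for global solutions. The selection of an almost maximizing scale is a familiar device in the proof of such bounds (see, e.g., \cite{PQS}).

\begin{lemma}\label{l2.5}
If $X$ is global, then, for all $t\ge0$ and $r>0$,
\begin{equation}\label{e2.17}
M_r(t)\le CM^{1-\frac\gamma\nu}\,r^\gamma,\quad\PP\mbox{-a.s.}
\end{equation}
\end{lemma}

\begin{proof}
Take $\tau=\tau_n\wedge t$ and let $n\to\infty$. By monotone convergence, and since all local masses are bounded by $M$, \eqref{e2.14} and \eqref{e2.16} hold for deterministic times $\tau=t$. Note also that time shifts and rescalings \eqref{e1.5} of a global solution are global solutions.

Fix $\delta>0$ and set
$$\Lambda=\sup\{r^{-\gamma}\,\E M_r(t);\ t\ge0,\ r\ge\delta\}\le M\delta^{-\gamma}.$$
Choose $t_0\ge0$ and $r_0\ge\delta$ with $\E M_{r_0}(t_0)\ge\frac12\Lambda r_0^\gamma$. We claim that
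\begin{equation}\label{e2.18}
\E M_{r_0}(t_0)\le Cr_0^\nu.
\end{equation}
Shift time by $t_0$ and rescale by $r_0$. For the new solution, the number $m_0=\E M_1(0)$ satisfies
$$\E M_r(t)\le2r^\gamma m_0,\qquad r\ge1,\ t\ge0,$$
and the claim is that $m_0\le C$. By \eqref{e2.14} with $\tau=1$, for $R\ge1$,
\begin{equation}\label{e2.19}
\cA_R\le C\big(\ve R^{\kappa+\gamma}+R^{\kappa+\gamma-4}\big)m_0+C_\ve R^{\nu+\kappa-4}.
\end{equation}
On the other hand, $c\,\mathbf 1_{B_1}\le\tilde a_1\le C|\xi|^{\kappa-4}\mathbf 1_{B_5}$. Apply \eqref{e2.16} with $R=1$ and $\tau=t$, and integrate over $t\in(0,1)$. This gives $m_0\le C\cA_1\le C\cA_R$, where $\cA_1$ and $\cA_R$ are taken with $\tau=1$. Since $\kappa+\gamma<4$, we may choose first $R$ large and then $\ve$ small in \eqref{e2.19}, to get $m_0\le\frac12m_0+C$. This proves \eqref{e2.18}.

We return to the original solution. By \eqref{e2.18} and $\gamma<\nu$,
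$$\tfrac12\Lambda r_0^\gamma\le\min\{M,Cr_0^\nu\}\le CM^{1-\frac\gamma\nu}r_0^\gamma.$$
Letting $\delta\to0$, we see that \eqref{e2.17} holds in expectation, with one constant for all global radial solutions.

Suppose that, with this constant, \eqref{e2.17} fails for some $t,r$ on an event $\Omega'\in\cF_t$ of positive probability. Under $\PP(\,\cdot\mid\Omega')$, the process $\beta(t+\cdot)-\beta(t)$ is still a Brownian motion, and $X(t+\cdot)$ is a global solution of mass $M$. It violates the bound in expectation at time $0$, which is a contradiction.
\end{proof}

From now on, we also assume \eqref{e1.6}, and $X$ is the maximal solution starting from a radial $x\in H^k$, $x\ne0$. If $\beta$ is replaced by the zero path, the solution to \eqref{e1.4} is
$$x_t=e^{i\mu t|x|^{2\sigma}}x.$$
Since $|x_t|_\infty=|x|_\infty$, it stays in $H^k$ for all $t\ge0$, by \eqref{e1.7}. The next lemma uses the continuous dependence of \eqref{e1.4} on the path (cf.\ \cite{DT}, Section~5).

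\begin{lemma}\label{l2.6}
Let $T>0$, $s\in\R$ and $\ve>0$. For all small $\delta>0$,
$$\PP\big(\tau^*>T+\delta,\ |X(T+\delta)-e^{is\Delta}x_T|_2<\ve\big)>0.$$
\end{lemma}

\begin{proof}
For $b\in\R$, let $V(b,y)=i\mu e^{-ib\Delta}f(e^{ib\Delta}y)$. On bounded subsets of $H^k$, the map $V(b,\cdot)$ is bounded and Lipschitz, uniformly in $b$. As $b\to0$, it converges to $V(0,\cdot)$ uniformly on the compact set $\{x_t;\ 0\le t\le T\}\subset H^k$. The event
$$\Omega_\delta=\Big\{\sup_{0\le t\le T}|\beta(t)|\le\delta,\ \ |\beta(T+\delta)-s|\le\delta\Big\}$$
has positive probability. By Gronwall's lemma, for small $\delta$ the solution $y$ to \eqref{e1.4} exists on $[0,T]$ on this event, and $y(T)\to x_T$ in $H^k$ as $\delta\to0$, uniformly on $\Omega_\delta$. The bounds on $V$ do not depend on $b$, so $y$ extends to $[T,T+\delta]$ and changes there by $O(\delta)$. Hence
$$X(T+\delta)=e^{i\beta(T+\delta)\Delta}y(T+\delta)\to e^{is\Delta}x_T$$
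in $H^k$, uniformly on $\Omega_\delta$.
\end{proof}

We can now prove Theorem \ref{t1.1}. By \eqref{e1.7}, it suffices to show that $X$ is not global. Assume that it is. Lemmas \ref{l2.5} and \ref{l2.6} imply the deterministic bound
$$\int_{B_r}|e^{is\Delta}x_T|^2d\xi\le CM^{1-\frac\gamma\nu}r^\gamma,\qquad r>0,\ T>0,\ s\in\R.$$
Since $\gamma>3$, summation over dyadic shells gives
\begin{equation}\label{e2.20}
\sup_{T>0,\ s\in\R}\ \int|\xi|^{-3}|e^{is\Delta}x_T|^2d\xi<\infty.
\end{equation}

Let $\bar a_R$ be the weight \eqref{e2.2} with $\kappa$ replaced by $1$, and set
$$Q(s)=\langle\bar a_R,|e^{is\Delta}x_T|^2\rangle\ge0.$$
Identity \eqref{e2.6} extends to $\bar a_R$ by the regularization used in Lemma \ref{l2.1}. We have $\bar a_R''\le0$ and $|\Delta^2\bar a_R|\le C|\xi|^{-3}$. By \eqref{e2.20}, it follows that $Q''\le C_1$, where $C_1$ does not depend on $s$, $T$ or $R$. Therefore
$$Q(1)\le Q(1)+Q(-1)\le2Q(0)+C_1.$$
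Now $|x_T|=|x|$, and $\bar a_R\ge R$ outside $B_R$. Using \eqref{e2.3}, we obtain
\begin{equation}\label{e2.21}
\sup_{T>0}\int_{|\xi|>R}|e^{i\Delta}x_T|^2d\xi\le10\int\min\Big\{\frac{|\xi|}R,1\Big\}|x|^2d\xi+\frac{C_1}R,
\end{equation}
and the right-hand side tends to $0$ as $R\to\infty$.

Set $z_T=e^{i|\xi|^2/4}x_T$. With the unitary Fourier transform, we have $|e^{i\Delta}x_T(\xi)|=2^{-d/2}|\widehat{z_T}(\xi/2)|$. By \eqref{e2.21} and $|z_T|=|x|$, the $L^2$ tails of both $z_T$ and $\widehat{z_T}$ are small uniformly in $T$. A bounded subset of $L^2$ with this property is relatively compact (see \cite{Pego}). Hence $\{x_T;\ T>0\}$ is relatively compact in $L^2$.

The profile of $x$ is of class $C^1$ on $(0,\infty)$. Its modulus is not constant, since $0\ne x\in L^2$. So there is a shell $O=\{r_1<|\xi|<r_2\}$ on whose closure $x\ne0$ and $(|x|^{2\sigma})'\ne0$. Using $|x|^{2\sigma}$ as the radial variable, we see from the Riemann--Lebesgue lemma that $x_T\to0$ weakly in $L^2(O)$ as $T\to\infty$. By compactness, the convergence is strong. This is impossible, because $\|x_T\|_{L^2(O)}=\|x\|_{L^2(O)}>0$. Theorem \ref{t1.1} is proved.\qed

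\section{Proof of Theorem \ref{t1.2}}

Let $C_\ve$ be the constant in \eqref{e2.14}, assume that $M=|x|_2^2\ge C_\ve R^\nu$, and put $I=\langle a_R,|x|^2\rangle$. For every admissible $\tau$, Lemma \ref{l2.4} gives
\begin{equation}\label{e3.1}
\cA_R\le\ve I+5MR^{\kappa-4}\,\E\tau.
\end{equation}
Define $\delta\in(0,1)$ by $\delta^{\kappa-4}=20$, and take
$$\vartheta=\inf\{t<\tau^*;\ M_{\delta R}(t)\le M/2\},\qquad\tau=\tau_n\wedge\vartheta\wedge T,$$
with $\inf\emptyset=\infty$. For $t<\tau$, at least half of the mass lies in $B_{\delta R}$. Hence $\cA_R\ge10MR^{\kappa-4}\E\tau$, and \eqref{e3.1} yields
\begin{equation}\label{e3.2}
\E\tau\le\frac{\ve IR^{4-\kappa}}{5M},\qquad\cA_R\le2\ve I.
\end{equation}
By \eqref{e2.5} and \eqref{e3.2}, $\E\langle a_R,\rho(\tau)\rangle\le CI$. On $\{\tau=\vartheta\}$, at least half of the mass lies outside $B_{\delta R}$ at time $\tau$, so that $\langle a_R,\rho(\tau)\rangle\ge\frac12(\delta R)^\kappa M$. Markov's inequality now gives
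$$\PP(\tau_n>T)\le\PP(\tau=\vartheta)+\PP(\tau=T)\le\frac{CI}{MR^\kappa}\Big(1+\frac{\ve R^4}T\Big).$$
Letting $n\to\infty$ and using \eqref{e2.3}, we obtain \eqref{e1.10}.

The integral in \eqref{e1.10} does not change if $x$ is replaced by $Ax$, and it tends to zero as $R\to\infty$. Given $T$, choose $R$ so that this integral is as small as desired, and then $\ve\in(0,1)$ with $\ve R^4\le T$. The condition $|Ax|_2^2\ge C_\ve R^\nu$ holds for all large $A$, and the last assertion follows.\qed

\section{The equation with a mean dispersion}

In \eqref{e1.1} the sign of $\mu$ plays no role, since $\overline X$ solves the same equation with $(-\beta,-\mu)$ in place of $(\beta,\mu)$. The focusing and defocusing cases do differ for the equation
\begin{equation}\label{e4.1}
dX=i\Delta X\,dt+i\lambda\Delta X\circ d\beta+i\mu f(X)\,dt,\qquad X(0)=x,
\end{equation}
where $\lambda\in\R$ is the noise intensity. The substitution \eqref{e1.3}, now with $\Gamma(t)=e^{i(t+\lambda\beta(t))\Delta}$, again leads to \eqref{e1.4}. Under \eqref{e1.6}, it defines a maximal solution in $H^k$ which satisfies \eqref{e1.7}.

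\begin{theorem}\label{t4.1}
Assume \eqref{e1.6} and \eqref{e1.8}, and let $\lambda\ne0$, $\mu=\pm1$. For every radial $x\in H^k$, $x\ne0$, the maximal solution to \eqref{e4.1} blows up in finite time with positive probability.
\end{theorem}

\begin{proof}
The process $X(t,|\lambda|^{1/2}\xi)$ is given by \eqref{e1.3}, \eqref{e1.4}, with datum $x(|\lambda|^{1/2}\,\cdot)$ and with $\beta$ replaced by
$$w(t)=|\lambda|^{-1}(t+\lambda\beta(t)).$$
Whether the lifetime is at most $T$ is determined, in a measurable way, by the path on $[0,T]$. By Theorem \ref{t1.1}, for some $T$ the set of such paths has positive Wiener measure. By the Cameron--Martin theorem, the law of $w$ on $C([0,T])$ is equivalent to the Wiener measure.
\end{proof}

\begin{remark}
For $\lambda=0$ and the same $d,\sigma$, small data in $H^k$ give global solutions, as a standard consequence of the Strichartz estimates \cite{KT}. For such data, the singularities in Theorem \ref{t4.1} are therefore created by the noise. This happens for arbitrarily small intensity, and also in the defocusing case.
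\end{remark}

\begin{remark}
The restriction $\sigma<\frac52$ enters only in \eqref{e2.11}, where it allows the kinetic energy to control narrow peaks of the profile away from the origin. We do not know whether it can be removed. The restriction $\sigma>\frac4{d-3}$ comes from the two requirements on $\kappa$: strict concavity of $r^\kappa$ in \eqref{e2.5}, and $\nu+\kappa>4$ in \eqref{e2.15}.
\end{remark}

\end{document}
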